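\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Hol}{Hol}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title[Short proofs for Carleson and sampling measures]{Short Proofs of the Carleson and Sampling Theorems for Bernstein Spaces on Siegel CR Manifolds}
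\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of two theorems of Calzi and Peloso on Bernstein spaces on Siegel CR manifolds: the description of the Carleson measures supported in a strip, and the criterion for sampling measures in terms of limits of translates. Both proofs rest on one pointwise estimate, which comes from a normal families argument for bounded functions.
\end{abstract}
\maketitle

\section{Introduction}

An entire function of exponential type at most $\kappa$ belongs to the classical Bernstein space $\Bc^p_\kappa$ if it is $p$-integrable on the real line. Since the work of Plancherel and P\'olya~\cite{PP} it has been known that the norm of such a function is comparable to the $\ell^p$ norm of its values on any sufficiently fine arithmetic progression. One may ask which other measures $\mu$ behave in this way. If the norm of $L^p(\mu)$ is dominated by that of the space, then $\mu$ is called a Carleson measure, after~\cite{Carleson}. If the two norms are equivalent, then $\mu$ is called a sampling measure.

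Calzi and Peloso~\cite{Bernstein} defined Bernstein spaces $\Bc^p_K(\Nc)$ in several variables. In their setting the real line is replaced by a Siegel CR manifold $\Nc$, such as $\R^m$ or the Heisenberg group (for the latter, cf.~also~\cite{MPS}), and $[-\kappa,\kappa]$ is replaced by a compact set $K$. In~\cite{CP} they proved two theorems on measures supported within a bounded distance of $\Nc$.\footnote{Statements of~\cite{CP} are quoted and numbered as in the arXiv preprint of February 2022.} The first one, \cite[Theorem 3.10]{CP}, says that the inclusion of $\Bc^p_K(\Nc)$ in $L^q(\mu)$ is bounded exactly when the $\mu$-measure of a unit ball, as a function of its centre, lies in $L^{(p/q)'}$. It also describes when the inclusion is compact. The second one, \cite[Theorem 4.8]{CP}, says that a Carleson measure is strongly sampling if the supports of all the vague limits of its translates are sets of uniqueness for a slightly larger spectrum. Our purpose is to give simpler proofs of both.

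\medskip

The proofs in~\cite{CP} adapt Luecking's work on Bergman spaces, and use the Plancherel--P\'olya and embedding inequalities of~\cite{Bernstein}. The Carleson theorem is reached through a discretization of mixed norms, separate arguments for $p\leq q$ and $q<p$, and Khintchine's inequality, as in~\cite{Luecking1}. For the sampling theorem, following~\cite{Luecking2}, one splits $\Nc$ into the good and the bad points of a given function, treats the former by compactness, and shows that the latter carry a small part of the norm. An approximation argument then gives strong sampling.

In the Euclidean case, Hai, Huy and Tien~\cite[Section 2.4]{HHT} have recently given direct proofs of Carleson criteria in one variable. Sampling measures may be reduced to sampling sequences by a discretization due to Ortega-Cerd\`a~\cite{OC}, and Jaming, Negreira and Romero~\cite{JNR} use this reduction to apply Beurling's weak limits to measures on curves.

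\medskip

Our starting point is that the hypothesis of the sampling theorem makes the $L^p(\mu)$ norm dominate the \emph{supremum} norm. To see this, one only has to look at a single point where the function is nearly maximal. Applied to the product of $f$ with a bump function centred at $v$, this inequality bounds $\abs{f}^p$ near $v$ by a weighted $\mu$-integral of $\abs{f}^p$. The bound holds at every point, so there are no bad points, and the sampling theorem follows by integration. When $\mu$ is the Haar measure of $\Nc$, the same bound replaces the inequalities of~\cite{Bernstein}, and the sufficiency of the Carleson condition reduces to H\"older's inequality. For the necessity we keep Luecking's sums with random signs, but we only need to reverse one sign at a time. This removes Khintchine's inequality and treats all exponents at once.

The compactness argument is Beurling's~\cite{Beurling}, and the multiplication by translates of a bump function is used for discrete sets by Olevskii and Ulanovskii~\cite{OU}. The simplification lies in joining the two through an inequality between different exponents, which holds for measures that need not be discrete.

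We use no result of~\cite{Bernstein,CP}. Beyond basic measure theory and Fourier analysis, we need only Montel's theorem and the Phragm\'en--Lindel\"of principle. The two theorems are obtained for all the exponents and spectra allowed in~\cite{CP}. There is one proviso: when $\Bc^p_K(\Nc)=\{0\}$, the assertion on strong sampling needs a hypothesis which is implicit in the proof in~\cite{CP}, and is false without it (cf.~Remark~\ref{oss:1}). We do not revisit the partial results of~\cite{CP} on measures with more general supports.

\medskip

Section~\ref{sec:2} contains the definitions, two elementary lemmas, and the pointwise estimate (Proposition~\ref{prop:1}). The Carleson theorem is proved in Section~\ref{sec:3} (Theorem~\ref{teo:C}), and the sampling theorem in Section~\ref{sec:4} (Theorem~\ref{teo:S}).

\section{Bernstein Spaces and a Pointwise Estimate}\label{sec:2}

Let $E$ be a complex Hilbert space of dimension $n$, let $F$ be a real Hilbert space of dimension $m$, and let $\Phi\colon E\times E\to F_\C$ be hermitian. We write $\Phi(\zeta)$ for $\Phi(\zeta,\zeta)$. The Siegel condition, assumed throughout, is that the open convex cone
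\[
\Lambda_+\coloneqq\{\lambda\in F'\colon \langle\lambda,\Phi(\zeta)\rangle>0 \text{ for every } \zeta\neq0\}
\]
be non-empty. The space $G\coloneqq E\times F_\C$ is a group, with identity $0$, under
\[
(\zeta,z)(\zeta',z')\coloneqq(\zeta+\zeta',z+z'+2i\Phi(\zeta',\zeta)).
\]
Left translations are holomorphic and preserve Lebesgue measure. We put $L_vf\coloneqq f(v^{-1}\,\cdot\,)$ for $v\in G$, and use the same notation for measures. Let
\[
\rho(\zeta,z)\coloneqq\Im z-\Phi(\zeta),\qquad P(\zeta,z)\coloneqq(\zeta,\Re z+i\Phi(\zeta)),\qquad \Nc\coloneqq\rho^{-1}(0).
\]
Then $(P,\rho)\colon G\to\Nc\times F$ is an isomorphism of groups. The Haar measure of $\Nc$ is Lebesgue measure in the coordinates $(\zeta,\Re z)$, and $\norm{f}_p$ stands for $\norm{f}_{L^p(\Nc)}$. A \emph{strip} is a set $\{v\in G\colon\abs{\rho(v)}\leq R\}$ with $R>0$. The constants implied by $\lesssim$ may depend on the fixed data (spectra, exponents, measures, strips), but not on the functions, points or sequences being estimated.

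We use the distance of~\cite{CP}. Set $\theta\coloneqq1/2$ if $n>0$ and $\theta\coloneqq1$ otherwise. Fix a continuous left-invariant distance $d_\Nc$ on $\Nc$ which is homogeneous of degree $\theta$ under the dilations $(\zeta,z)\mapsto(t^{1/2}\zeta,tz)$, and let
\[
d(v,w)\coloneqq\max\big(d_\Nc(Pv,Pw),\abs{\rho(v)-\rho(w)}\big),\qquad \omega(v,w)\coloneqq(1+d(v,w))^{-2n-3m-1}.
\]
Both functions are left-invariant. By homogeneity, $d_\Nc(0,P(\zeta,z))$ is comparable to $(\abs{\zeta}^2+\abs{\Re z})^\theta$. Hence the \emph{closed} balls $B(v,r)$ are compact, and balls of radius $r\geq1$ have measure $O(r^{2n+3m})$, both in $G$ and in $\Nc$. As $d(x,w)\geq d(x,Pw)$ for $x\in\Nc$, it follows that
\begin{equation}\label{eq:omega}
\int_G\omega(v,w)\,\dd v\lesssim1\qquad\text{and}\qquad\int_\Nc\omega(x,w)\,\dd x\lesssim1\qquad(w\in G).
\end{equation}

From now on, $K$ is a non-empty compact subset of $\overline{\Lambda_+}$, not necessarily convex. We put $H_K(h)\coloneqq\max_{\lambda\in K}\langle-\lambda,h\rangle$ for $h\in F$, and $K_\eps\coloneqq K+\{\lambda\in\overline{\Lambda_+}\colon\abs{\lambda}\leq\eps\}$ for $\eps>0$.

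\begin{deff}
An entire function $f$ on $G$ belongs to $\Hol_K$ if
\[
\abs{f(\zeta,z)}\leq C(1+\abs{\zeta}+\abs{z})^N\ee^{H_K(\rho(\zeta,z))}
\]
on $G$ for some $C,N>0$, and if each slice $F\ni t\mapsto f(\zeta,t+i\Phi(\zeta))$ has Fourier transform supported in $K$.\footnote{In~\cite{CP} one also asks that $f|_\Nc$ be a smooth CR function whose invariant derivatives grow polynomially. This is automatic, by holomorphy and Cauchy's estimates for the left translates of $f$.} For $p\in(0,\infty]$, the Bernstein space $\Bc^p_K=\Bc^p_K(\Nc)$ consists of the $f\in\Hol_K$ with $\norm{f}_p<\infty$.
\end{deff}

The condition on the slices says that each $f(\zeta,\,\cdot\,)$ is the Fourier--Laplace transform of a distribution supported in $K$. Complex translations multiply this distribution by an exponential, and products correspond to convolutions. Since $H_K$ is subadditive and $H_{K+Q}=H_K+H_Q$, we see that
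\[
L_v\Hol_K=\Hol_K\quad(v\in G)\qquad\text{and}\qquad\Hol_K\cdot\Hol_Q\subseteq\Hol_{K+Q}.
\]
Moreover, an entire function which vanishes on $\Nc$ is zero, since $F+i\Phi(\zeta)$ is a set of uniqueness in $F_\C$ for each $\zeta$.

The next two lemmas are standard (cf.~\cite{Bernstein}).

\begin{lem}\label{lem:1}
Every $f\in\Bc^\infty_K$ satisfies $\abs{f}\leq\norm{f}_\infty\,\ee^{H_K\circ\rho}$. Every bounded sequence in $\Bc^\infty_K$ has a subsequence which converges locally uniformly to an element of $\Bc^\infty_K$.
\end{lem}

\begin{proof}
Fix $\zeta\in E$ and $t,h\in F$. The entire function $\tau\mapsto\ee^{i\tau H_K(h)}f(\zeta,t+i\Phi(\zeta)+\tau h)$ grows at most polynomially in the upper half-plane, and is bounded by $\norm{f}_\infty$ on $\R$. By the Phragm\'en--Lindel\"of principle, the same bound holds at $\tau=i$. This is the first assertion. Montel's theorem now provides a convergent subsequence, whose limit obeys the same kind of bound. The slices converge boundedly, hence as tempered distributions, so the condition on their Fourier transforms passes to the limit.
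\end{proof}

\begin{lem}\label{lem:2}
If $K$ has an interior point, then there is $g\in\Hol_K$ such that $\abs{g}\geq1$ on $B(0,2)$ and such that, for every strip $S$ and every $N>0$,
\[
\abs{L_vg(w)}\lesssim\omega(v,w)^N\qquad(v,w\in S).
\]
\end{lem}

\begin{proof}
The interior of $K$ meets $\Lambda_+$, say at $\lambda_0$. Take a smooth $\psi\geq0$ of integral $1$, supported in a small closed ball about $\lambda_0$ contained in $K\cap\Lambda_+$, and put
\[
g(\zeta,z)\coloneqq\int_{F'}\psi(\lambda)\ee^{i\langle\lambda,z\rangle}\,\dd\lambda.
\]
As the ball shrinks, $g$ tends to $\ee^{i\langle\lambda_0,z\rangle}$ locally uniformly. We may thus assume that $g$ has no zeros in $B(0,2)$ and, after multiplying by a constant, that $\abs{g}\geq1$ there. There is $c>0$ such that $\langle\lambda,\Phi(\zeta)\rangle\geq c\abs{\zeta}^2$ for $\lambda\in\supp\psi$, so integration by parts gives
\[
\abs{g(\zeta,z)}\leq C_k(1+\abs{z})^{-k}\max_{\lambda\in\supp\psi}\ee^{-\langle\lambda,\Im z\rangle}\leq C_k(1+\abs{z})^{-k}\ee^{-c\abs{\zeta}^2}\ee^{H_K(\rho(\zeta,z))}
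\]
for every $k$. Hence $g\in\Hol_K$, and on each strip $g$ decays faster than any power of $d(0,\,\cdot\,)$. Finally, $v^{-1}w$ stays in a fixed strip when $v,w\in S$.
\end{proof}

\begin{deff}
Let $\Mc$ be the set of positive Radon measures on $G$ whose support lies in some strip. For $\mu\in\Mc$, let $W(\mu)$ be the vague closure of $\{L_x\mu\colon x\in\Nc\}$. For $v\in G$ and a continuous function $f$ on $G$, put
\[
M\mu(v)\coloneqq\mu(B(v,1))\qquad\text{and}\qquad f^\#(v)\coloneqq\max_{B(v,1)}\abs{f}.
\]
\end{deff}

The function $M\mu$ is denoted by $M_1(\mu)$ in~\cite{CP}. We can now state the main estimate.

\begin{prop}\label{prop:1}
Take $p,q\in(0,\infty)$, $\eps>0$, and $\mu\in\Mc$ with $M\mu$ bounded. Suppose that $\supp\nu$ is a set of uniqueness for $\Bc^q_{K_\eps}$ whenever $\nu\in W(\mu)$. Then, for every strip $S$,
\begin{equation}\label{eq:main}
f^\#(v)^p\lesssim\int_G\abs{f(w)}^p\,\omega(v,w)\,\dd\mu(w)\qquad(f\in\Hol_K,\ v\in S).
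\end{equation}
\end{prop}

Step I below follows Beurling~\cite[Theorem 3, p.~345]{Beurling}. Step II uses the device of~\cite[Theorem 2.1]{OU}, which is also applied to discrete measures in~\cite[Proposition 4.18]{CP}.

\begin{proof}
Let $Q\coloneqq\{\lambda\in\overline{\Lambda_+}\colon\abs{\lambda}\leq\eps/2\}$, so that $K+Q+Q\subseteq K_\eps$, and let $g\in\Hol_Q$ be given by Lemma~\ref{lem:2}.

\textsc{Step I.} We claim that
\begin{equation}\label{eq:sup}
\norm{u}_\infty\lesssim\norm{u}_{L^p(\mu)}\qquad(u\in\Bc^\infty_{K+Q}).
\end{equation}
If not, there are functions of norm $1$ in $\Bc^\infty_{K+Q}$ which tend to $0$ in $L^p(\mu)$. Translating each of them, together with $\mu$, by a suitable element of $\Nc$, we obtain $u_k\in\Bc^\infty_{K+Q}$ and translates $\mu_k$ of $\mu$ such that
\[
\norm{u_k}_\infty=1,\qquad\abs{u_k(0)}\geq1/2,\qquad\norm{u_k}_{L^p(\mu_k)}\to0.
\]
Since $M\mu$ is bounded, the $\mu_k$ are uniformly bounded on each compact set. Along a subsequence, therefore, $\mu_k\to\nu\in W(\mu)$ vaguely and, by Lemma~\ref{lem:1}, $u_k\to u\in\Bc^\infty_{K+Q}$ locally uniformly. For every $\varphi\in C_c(G)$ we then have
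\[
\int_G\varphi\abs{u}^p\,\dd\nu=\lim_{k\to\infty}\int_G\varphi\abs{u_k}^p\,\dd\mu_k=0.
\]
Thus $ug\in\Bc^q_{K_\eps}$ vanishes on $\supp\nu$ but not at $0$, contrary to the hypothesis.

\textsc{Step II.} We may enlarge $S$ so that it contains $\supp\mu$. Take $f\in\Hol_K$ and $v\in S$. On $\Nc$, the function $f$ grows polynomially and $L_vg$ decays rapidly, so that $u\coloneqq fL_vg\in\Bc^\infty_{K+Q}$. Using in turn that $\abs{L_vg}\geq1$ on $B(v,1)$, Lemma~\ref{lem:1}, \eqref{eq:sup}, and Lemma~\ref{lem:2} with $N=1/p$, we get
\[
f^\#(v)^p\leq u^\#(v)^p\lesssim\norm{u}_\infty^p\lesssim\int_G\abs{f}^p\abs{L_vg}^p\,\dd\mu\lesssim\int_G\abs{f(w)}^p\,\omega(v,w)\,\dd\mu(w).\qedhere
\]
\end{proof}

A special case gives the inequalities of Plancherel--P\'olya type that we need.

\begin{cor}\label{cor:1}
Take $0<p\leq r\leq\infty$ and a strip $S$. Then
\[
\norm{f^\#}_{L^r(S)}\lesssim\norm{f}_p\qquad\text{and}\qquad\norm{L_vf}_p\lesssim\norm{f}_p\qquad(f\in\Bc^p_K,\ v\in S).
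\]
\end{cor}

\begin{proof}
For $p=\infty$ this follows from Lemma~\ref{lem:1}. For $p<\infty$, let $\mu$ be the Haar measure of $\Nc$. Then $M\mu$ is bounded, $W(\mu)=\{\mu\}$, and $\supp\mu=\Nc$ is a set of uniqueness, so~\eqref{eq:main} holds. Since $\omega\leq1$, this gives the first inequality for $r=\infty$. Integrating over $S$ and using~\eqref{eq:omega} gives it for $r=p$, and hence for all $r$ in between. For the second inequality, apply~\eqref{eq:main} at $v^{-1}x\in S$, write $\omega(v^{-1}x,w)=\omega(x,vw)$, and integrate over $x\in\Nc$.
\end{proof}

\section{Carleson Measures}\label{sec:3}

\begin{deff}
A measure $\mu\in\Mc$ is a (compact) $q$-Carleson measure for $\Bc^p_K$ if $f\mapsto f$ is a bounded (compact) mapping of $\Bc^p_K$ into $L^q(\mu)$. We write $L^s_0(G)$ for the space of $\varphi\in L^s(G)$ such that $\norm{\varphi}_{L^s(G\setminus B(0,R))}\to0$ as $R\to\infty$. It equals $L^s(G)$ unless $s=\infty$.
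\end{deff}

\begin{teo}[{\cite[Theorem 3.10]{CP}}]\label{teo:C}
Suppose that $K$ has an interior point. Take $p\in(0,\infty]$, $q\in(0,\infty)$ and $\mu\in\Mc$, and let $s=(p/q)'$ be the exponent conjugate to $\max(1,p/q)$. Then:
\begin{enumerate}
\item $\mu$ is a $q$-Carleson measure for $\Bc^p_K$ exactly when $M\mu\in L^s(G)$;
\item $\mu$ is a compact $q$-Carleson measure for $\Bc^p_K$ exactly when $M\mu\in L^s_0(G)$.
\end{enumerate}
\end{teo}

The test functions of Step II go back to~\cite{Luecking1}. The reversal of one sign is the reflection argument behind L\'evy's inequalities (cf.~\cite[Chapter 2]{LT}). The two arguments concerning compactness are the usual ones.

\begin{proof}
Fix a strip $S$ outside which $M\mu$ vanishes, so that $\supp\mu\subseteq S$, and let $g\in\Hol_K$ be given by Lemma~\ref{lem:2}.

\textsc{Step I: sufficiency.} Let $c$ be the Lebesgue measure of $B(0,1)$. By Tonelli's theorem, H\"older's inequality and Corollary~\ref{cor:1},
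\[
\begin{split}
c\int_G\abs{f}^q\,\dd\mu=\int_S\int_{B(v,1)}\abs{f}^q\,\dd\mu\,\dd v&\leq\int_Sf^\#(v)^qM\mu(v)\,\dd v\\
&\leq\norm{f^\#}_{L^{\max(p,q)}(S)}^q\norm{M\mu}_{L^s(G)}\lesssim\norm{f}_p^q\,\norm{M\mu}_{L^s(G)}
\end{split}
\]
for every $f\in\Bc^p_K$. This proves sufficiency in (1).

Now let $M\mu\in L^s_0(G)$. By Corollary~\ref{cor:1} with $r=\infty$ and Lemma~\ref{lem:1}, every sequence in the unit ball of $\Bc^p_K$ has a locally uniformly convergent subsequence $(f_k)$. Apply the preceding estimate to $f_k-f_l$, splitting the integral over $S$ in two. The part over $S\cap B(0,R)$ tends to $0$, so that
\[
\limsup_{k,l\to\infty}\norm{f_k-f_l}_{L^q(\mu)}^q\lesssim\norm{M\mu}_{L^s(G\setminus B(0,R))},
\]
with a constant independent of $R$. Letting $R\to\infty$, we see that $(f_k)$ converges in $L^q(\mu)$.

\textsc{Step II: necessity in} (1). Let $(v_j)$ be a maximal family of points of $S$ at mutual distances $>1$. The balls $B(v_j,1)$ cover $S$, and the balls $B(v_j,1/2)$ are pairwise disjoint. Put $\omega_j\coloneqq\omega(v_j,\,\cdot\,)$. Since $\omega_j(w)\lesssim\int_{B(v_j,1/2)}\omega(v,w)\,\dd v$, we have $\sum_j\omega_j\lesssim1$ by~\eqref{eq:omega}.

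Given a finitely supported family of numbers $a_j\geq0$ and signs $\sigma_j=\pm1$, let
\[
f_\sigma\coloneqq\sum_j\sigma_ja_jL_{v_j}g.
\]
By Lemma~\ref{lem:2}, on $\Nc$ we have $\abs{f_\sigma}\lesssim\sum_ja_j\omega_j^{1+1/p}\lesssim\max_ja_j\omega_j^{1/p}$. Hence
\[
\norm{f_\sigma}_p\lesssim\norm{a}_{\ell^p}.
\]
Indeed, this is clear if $p=\infty$, and otherwise it follows by integrating $\abs{f_\sigma}^p\lesssim\sum_ja_j^p\omega_j$ and using~\eqref{eq:omega}.

If $w\in B(v_j,2)$, then reversing $\sigma_j$ changes $f_\sigma(w)$ by a number of modulus at least $2a_j$. So $\abs{f_\sigma(w)}\geq a_j$ for at least half of the choices of signs. Denoting by $\mathbb{E}$ the average over these choices, and noting that $\omega_j\gtrsim1$ on $B(v_j,2)$, we obtain
\[
a_j^q\chi_{B(v_j,2)}\lesssim\omega_j\,\mathbb{E}\abs{f_\sigma}^q
\]
on $G$. Sum over $j$ and integrate with respect to $\mu$. If $\mu$ is $q$-Carleson and $b_j\coloneqq\mu(B(v_j,2))$, the result is
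\[
\sum_ja_j^qb_j\lesssim\mathbb{E}\norm{f_\sigma}_{L^q(\mu)}^q\lesssim\norm{a}_{\ell^p}^q=\norm{(a_j^q)}_{\ell^{p/q}}.
\]
Thus $(b_j)\in\ell^s$ by the converse of H\"older's inequality (when $s=\infty$, take only one non-zero $a_j$). Since $M\mu\leq\sup_jb_j\chi_{B(v_j,1)}$, we conclude that $M\mu\in L^s(G)$.

\textsc{Step III: necessity in} (2). By Step II, it is enough to show that $M\mu(w_k)\to0$ whenever $w_k\to\infty$ in $S$. The sequence $(L_{w_k}g)$ is bounded in $\Bc^p_K$, hence relatively compact in $L^q(\mu)$. It tends to $0$ pointwise on $S$, so its only cluster point in $L^q(\mu)$ is $0$. Therefore $M\mu(w_k)\leq\norm{L_{w_k}g}_{L^q(\mu)}^q\to0$.
\end{proof}

\section{Sampling Measures}\label{sec:4}

\begin{deff}
Let $\mu\in\Mc$ be a $p$-Carleson measure for $\Bc^p_K$. It is $p$-sampling if $\norm{f}_p\lesssim\norm{f}_{L^p(\mu)}$ for $f\in\Bc^p_K$. It is strongly $p$-sampling if, in addition, every $f\in\Hol_K$ with $\norm{f}_{L^p(\mu)}<\infty$ belongs to $\Bc^p_K$.
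\end{deff}

\begin{teo}[{\cite[Theorem 4.8]{CP}}]\label{teo:S}
Take $p,q\in(0,\infty)$ and $\eps>0$, and let $\mu\in\Mc$ be a $p$-Carleson measure for $\Bc^p_K$. Suppose that $\supp\nu$ is a set of uniqueness for $\Bc^q_{K_\eps}$ whenever $\nu\in W(\mu)$. Then $\mu$ is $p$-sampling for $\Bc^p_K$. It is strongly $p$-sampling if $\Bc^p_K\neq\{0\}$, and also if $\Bc^p_K=\{0\}$ and $M\mu$ is bounded.
\end{teo}

Here $K$ need not have interior points. The restriction $q\leq p$ of~\cite{CP} plays no role.

\begin{proof}
Assume first that $M\mu$ is bounded. Integrating~\eqref{eq:main} over $v\in\Nc$ and using~\eqref{eq:omega}, we get
\[
\norm{f}_p^p\lesssim\int_G\abs{f(w)}^p\int_\Nc\omega(x,w)\,\dd x\,\dd\mu(w)\lesssim\norm{f}_{L^p(\mu)}^p
\]
for every $f\in\Hol_K$. Hence $\mu$ is strongly $p$-sampling.

Every measure is $p$-sampling for the zero space, so it only remains to check that $M\mu$ is bounded when $\Bc^p_K\neq\{0\}$. Translating a non-zero element and multiplying it by a constant, we find $f\in\Bc^p_K$ and $r>0$ such that $\abs{f}\geq1$ on $B(0,r)$. The function $v\mapsto\mu(B(v,r))$ vanishes outside a strip. On that strip, the Carleson property and Corollary~\ref{cor:1} give
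\[
\mu(B(v,r))\leq\norm{L_vf}_{L^p(\mu)}^p\lesssim\norm{L_vf}_p^p\lesssim\norm{f}_p^p.
\]
By compactness and left invariance, each ball of radius $1$ is covered by a fixed number of balls of radius $r$. Thus $M\mu$ is bounded.
\end{proof}

\begin{oss}\label{oss:1}
The statement of~\cite[Theorem 4.8]{CP} does not single out the case $\Bc^p_K=\{0\}$, in which the Carleson hypothesis is empty. Its proof, however, uses the boundedness of $M\mu$ through~\cite[Lemma 4.10]{CP}, and this assumption cannot be dropped. Indeed, let $E=\{0\}$, $F=\R$, $K=\{-\pi,\pi\}$, and
\[
\mu\coloneqq\ee^{-t^2}\,\dd t+\sum_{k\in\Z}\abs{k}\,\delta_k
\]
on $\R\subseteq\C$. The elements of $\Hol_K$ have the form $A(z)\ee^{i\pi z}+B(z)\ee^{-i\pi z}$ with polynomials $A$ and $B$, so $\Bc^p_K=\{0\}$ for $p<\infty$. Since $M\mu(t)\to\infty$ as $t\to\pm\infty$, the set $W(\mu)$ consists only of translates of $\mu$. Each of these has support $\R$, which is a set of uniqueness. Yet $\sin\pi z$ belongs to $\Hol_K\cap L^p(\mu)$, so $\mu$ is not strongly $p$-sampling.
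\end{oss}

\end{document}
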